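\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\p}{\partial}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Inverse source problems with bounded coefficients]{Inverse source problems in transport equations with bounded absorption and scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the recovery of an isotropic source in the stationary transport equation with an external force. In dimension $n\geq3$, under a convexity condition which always holds for straight lines, the boundary data determine the source for all bounded measurable absorption and scattering coefficients. No genericity, smallness or structural assumption is needed. We obtain a sharp Lipschitz stability estimate and a result with partial data. Smooth counterexamples are given in the plane, and in the presence of a concave barrier. The main tool is a Carleman estimate modulo isotropic functions.
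\end{abstract}

\maketitle

\section{Introduction}

Our subject is the recovery of a source of particles from the flux that leaves the medium. Let $\Omega\subset\R^n$, $n\geq2$, be a bounded domain with smooth boundary. The particles move under the force
$$F(x,\theta)=-\nabla\varphi(x)+Y(x)\theta,$$
where the potential $\varphi$ and the skew-symmetric matrix $Y$ are smooth near $\overline\Omega$. Fix an energy $\tau>\max_{\overline\Omega}\varphi$. The vector field $X=\theta\cdot\nabla_x+F\cdot\nabla_\theta$ is tangent to
$$S\Omega=\{(x,\theta):\ x\in\Omega,\ \tfrac12|\theta|^2+\varphi(x)=\tau\},$$
whose fibers we call $S_x$. The density $u$ produced by a source $f(x)$ satisfies
\begin{equation}\label{transport}
Xu+\sigma u=Ku+f\quad\text{in }S\Omega,\qquad Ku(x,\theta)=\int_{S_x}k(x,\theta,\theta')u(x,\theta')\,d\theta'.
\end{equation}
The absorption $\sigma(x,\theta)$ and the scattering kernel $k$ are measurable, and we require only that
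\begin{equation}\label{bound}
\|(K-\sigma)w\|_{L^2(S_x)}\leq M\|w\|_{L^2(S_x)}\quad\text{for a.e. }x\in\Omega\text{ and all }w\in L^2(S_x).
\end{equation}
Every pair of bounded functions $(\sigma,k)$ satisfies this for some $M$.

We keep the two standing assumptions of Lai and Zhou \cite{LZ}. The flow is \emph{non-trapping}: each trajectory leaves $\Omega$ in both time directions. The boundary is \emph{strictly convex}: a trajectory tangent to $\p\Omega$ at $t=0$ lies outside $\overline\Omega$ for small $t\ne0$. With $\mathbf n$ the outer normal, let $\p_\pm S\Omega$ be the parts of $\p S\Omega$ where $\pm\mathbf n\cdot\theta>0$. They carry the measure $d\xi=|\mathbf n\cdot\theta|\,dS(x)\,d\theta$. We write $\|u\|_\p$ for the norm of the boundary values of $u$ in $L^2(\p_+S\Omega\cup\p_-S\Omega,d\xi)$.

\subsection{The inverse problem and related results}
Call $(\sigma,k)$ \emph{well-posed} if \eqref{transport}, with $f$ replaced by any element of $L^2(S\Omega)$, has exactly one solution $u\in L^2(S\Omega)$ vanishing on $\p_-S\Omega$. The measurement is then
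$$\A f=u|_{\p_+S\Omega},\qquad \A:L^2(\Omega)\to L^2(\p_+S\Omega,d\xi),$$
and one asks whether it determines $f$. For $k=0$, $\A$ is the attenuated ray transform $I_{\sigma,F}$.

For anisotropic scattering, the injectivity results known to us are of three kinds. Small kernels are treated by Bal and Tamasan \cite{BT} and, on manifolds, by Sharafutdinov \cite{Sh}. Kernels with finitely many harmonics in the scattering angle are treated in dimension two by Fujiwara, Sadiq and Tamasan \cite{FST} and by Bal and Monard \cite{BM}. Finally, Stefanov and Uhlmann \cite{SU} proved injectivity and stability for $F=0$ and an open dense set of sufficiently differentiable pairs $(\sigma,k)$. Lai and Zhou \cite[Theorem 1.1]{LZ} extended this to external forces, for an open dense set of $C^2$ pairs, assuming that $I_{\sigma,F}$ is injective and that $k=\kappa_1(x,\theta)\kappa_2(x,\theta')$. These two papers are the closest to ours. They rely on the analytic Fredholm theorem, which does not decide whether a given medium is exceptional.

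Partial data have been studied for generic coefficients \cite{Hu}, for finitely many harmonics in the plane \cite{FST2}, and recently for constant absorption with isotropic scattering \cite{Ch}.

Without scattering, Uhlmann and Vasy \cite{UV} inverted the geodesic ray transform near a strictly convex hypersurface when $n\geq3$. Zhou's appendix to \cite{UV} covers general curves, \cite{PSUZ} covers smooth weights, and Vasy \cite{V} gave a semiclassical version. In the plane, Boman \cite{Bo} found a smooth positive weight whose ray transform has a kernel. Carleman estimates have been used for time-dependent transport \cite{MY}. They have also been used for ray transforms in negative curvature \cite{PS}, with weights in the angular frequency rather than in $x$.

\subsection{Main results}
Sources are extended by zero outside $\Omega$, and $H^s$ means $H^s(\R^n)$.

\begin{definition}
A smooth real function $\psi(x)$ is \emph{admissible} at $x_0$ if $\nabla\psi(x_0)\neq0$ and
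$$X^2\psi=\nabla^2\psi(\theta,\theta)+F\cdot\nabla\psi>0\quad\text{at every }(x_0,\theta),\ \theta\in S_{x_0},\text{ where }X\psi=0.$$
We say that $\Omega$ satisfies \emph{condition} (C) if for every nonempty compact $Z\subset\overline\Omega$ there are $x_0\in Z$ and $\psi$, admissible at $x_0$, such that $\psi|_Z$ has a local maximum at $x_0$.
\end{definition}

Admissibility is an open condition. At any $x_0$, the function $(x-x_0)_n+L|x-x_0|^2$ is admissible for large $L$.

Condition (C) holds if some $\psi\in C^\infty(\overline\Omega)$ has $X^2\psi>0$ wherever $X\psi=0$, in particular if there is a function that is strictly convex along trajectories. Indeed, maximize $\psi$ over $Z$. If the maximum point is critical, it is a strict local minimum of $\psi$, hence isolated in $Z$, and then any admissible function will do. Taking $\psi=|x|^2$ shows that (C) holds when $|\theta|^2+F\cdot x>0$, and so always when $F=0$. We do not exclude conjugate points.

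\begin{theorem}[Uniqueness and sharp stability]\label{main}
Let $n\geq3$ and assume {\rm(C)}. For every $M$ there is $C=C(M,\Omega,F,\tau)$ with the following property. If $(\sigma,k)$ satisfies \eqref{bound}, $f\in L^2(\Omega)$, and $u\in L^2(S\Omega)$ solves \eqref{transport}, then
\begin{equation}\label{mainest}
\|u\|_{L^2(S\Omega)}+\|f\|_{H^{-1/2}}\leq C\|u\|_\p .
\end{equation}
Consequently $\A$ is injective for every well-posed pair satisfying \eqref{bound}, and
\begin{equation}\label{twosided}
C^{-1}\|f\|_{H^{-1/2}}\leq\|\A f\|_{L^2(\p_+S\Omega,d\xi)}\leq C_{\sigma,k}\|f\|_{H^{-1/2}}.
\end{equation}
\end{theorem}

Taking $k=0$, we see that $I_{\sigma,F}$ is injective for every $\sigma\in L^\infty(S\Omega)$. The next result is local and does not use (C).

\begin{theorem}[Partial data]\label{local}
Let $n\geq3$, and let $\psi\in C^\infty(\R^n)$ be admissible on $\overline\Omega\cap\{\psi>0\}$. Let $\sigma,k,f,u$ be as in Theorem \ref{main}. Let $\varepsilon$ be the $L^2(d\xi)$ norm of the boundary values of $u$ above $\p\Omega\cap\{\psi>0\}$. For each $\chi\in C_c^\infty(\{\psi>0\})$,
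$$\|\chi u\|_{L^2(S\Omega)}+\|\chi f\|_{H^{-1/2}}\leq C\varepsilon^{\mu}\big(\varepsilon+\|u\|_{L^2(S\Omega)}\big)^{1-\mu},$$
where $C$ and $\mu\in(0,1)$ depend only on $M,\psi,\chi,\Omega,F,\tau$.
\end{theorem}

For $F=0$, the functions $\psi=|x-y|^2-R^2$ show that data above an open set $\Gamma\subset\p\Omega$ determine $f$ outside the convex hull of $\p\Omega\setminus\Gamma$.

Stability in \cite{SU,LZ} is expressed through a normal operator, and we also obtain it in that form. Let $\Omega\Subset\Omega'\Subset\Omega_1$, where $\Omega_1$ satisfies the standing assumptions, and let $\A_1$ be the measurement for $\Omega_1$. We say that $\overline\Omega_1$ has \emph{no conjugate points} if the position at time $t\neq0$ of a particle starting at $x$ is a local diffeomorphism in $(t,\theta)$, as long as the particle stays in $\overline\Omega_1$. This property is also used in \cite[proof of Lemma 2.1]{LZ}.

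\begin{theorem}[The normal operator]\label{normal}
Suppose that $\overline\Omega_1$ has no conjugate points. Let $\mathcal V$ be the set of well-posed $C^2$ pairs $(\sigma,k)$ on $\overline\Omega_1$ for which there is a constant $C$ with
\begin{equation}\label{normalest}
\|f\|_{L^2(\Omega)}\leq C\|\A_1^*\A_1f\|_{H^1(\Omega')},\qquad f\in L^2(\Omega).
\end{equation}
Then $\mathcal V$ is open in $C^2\times C^2$, and $C$ is locally uniform. Moreover:
\begin{enumerate}
\item if $n\geq3$ and $\Omega_1$ satisfies {\rm(C)}, then $\mathcal V$ contains every well-posed $C^2$ pair;
\item if $n\geq2$, $\sigma\in C^2$ and $I_{\sigma,F}$ is injective on $L^2(\Omega)$, then $\{k:(\sigma,k)\in\mathcal V\}$ is dense in $C^2$ and contains $0$.
\end{enumerate}
\end{theorem}

Part (2) is the generic statement of \cite{LZ} without the product assumption on $k$. The last theorem shows that exceptional media do exist outside the range of Theorem \ref{main}.

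\begin{theorem}[Non-uniqueness]\label{counter}
In each of the following cases there is a smooth real well-posed pair $(\sigma,k)$ and a nonzero $f\in C_c^\infty(\Omega)$ with $\A f=0$.
\begin{enumerate}
\item $n=2$, $F=0$, $|\theta|=1$, and $\Omega$ contains the closed unit disc. Given $m$ and $\epsilon>0$, one can take $\sigma$ to be a large positive constant and $\|k\|_{C^m}<\epsilon$. One can also arrange either that $k>0$, or that $k=\kappa_1(x,\theta)\kappa_2(x,\theta')$ with $\kappa_1,\kappa_2\in C^m$.
\item There is a nonempty domain $D=\{\varrho>0\}\Subset\Omega$, with $\varrho$ smooth and $\nabla\varrho\neq0$ on $\p D$, such that above each point of $\p D$ some velocity has $X\varrho=0$ and $X^2\varrho>0$. One can take $\sigma=\sigma(x)\geq0$ and $k=\kappa_1\kappa_2$ with smooth factors.
\end{enumerate}
\end{theorem}

In (1), $I_{\sigma,F}$ is the exponential Radon transform, which is injective. So, unlike in \cite{Bo}, uniqueness is destroyed by the scattering. The hypothesis in (2) is a strict failure of (C) for $Z=\overline D$. We do not settle the borderline cases between the two.

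\begin{remark}
The proofs use only the form \eqref{form} of $X$ and its Liouville measure. They therefore apply equally to the geodesic flow of a Riemannian metric on $\overline\Omega$. In that setting, the simple metrics constructed by Amar \cite[Section 3]{Am} for $n\geq3$ contain a ball $D$ as in (2). Hence simplicity cannot replace (C) in the Riemannian version of Theorem \ref{main}.
\end{remark}

Theorems \ref{main} and \ref{local} follow from the Carleman estimate
$$\lambda^{1/4}\|e^{\lambda\psi}u\|_{L^2}\leq C\|e^{\lambda\psi}(Xu-f)\|_{L^2},$$
in which $f$ is an arbitrary function of $x$. Both sides are $L^2$ norms, so the whole term $(K-\sigma)u$ can be absorbed. To prove it, we first bound $f$ by integrating over trajectories tangent to the level sets of $\psi$. This step uses the exponential localization of \cite{UV} and the anisotropic scaling of \cite{V}, and it loses half a derivative. We then bound $u$ by duality, and the velocity averaging lemma \cite{GLPS} returns the half derivative.

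Section \ref{sec:forward} collects what we need about the forward problem. Section \ref{sec:inverse} contains the Carleman estimate and the proofs of Theorems \ref{main}--\ref{normal}. Section \ref{sec:counter} contains the counterexamples. Two standard tools are proved in the appendices, in the form we use.

\section{The forward problem}\label{sec:forward}

\subsection{Notations}
Unmarked norms and inner products are those of $L^2$. Writing $\theta=pv$, with $p=\sqrt{2(\tau-\varphi)}$ and $v\in\Sp^{n-1}$, we have
\begin{equation}\label{form}
X=p(x,v)\,v\cdot\nabla_x+E(x,v)\cdot\nabla_v\quad\text{on }U\times\Sp^{n-1},\qquad p>0.
\end{equation}
Here $U$ is a neighborhood of $\overline\Omega$, and $E$ is smooth and tangent to the sphere. We allow $p$ to depend on $v$ because the form \eqref{form} is then preserved by changes of coordinates in $x$, with $v$ the direction of the velocity in the new coordinates. The measures $dx\,d\theta$ and $dx\,dv$ give equivalent norms, and divergences refer to $dx\,dv$.

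The flow of $X$ is $\Phi_t$, and $\gamma_\zeta(t)$ is the base point of $\Phi_t\zeta$. The exit times are $\ell_-\leq0\leq\ell_+$. They are bounded. By convexity, trajectories through interior points cross $\p\Omega$ transversally, so $\ell_\pm$ are smooth in $S\Omega$. Santal\'o's formula \cite[Proposition A.1]{LZ} reads
\begin{equation}\label{santalo}
\int_{S\Omega}G\,\frac{dx\,d\theta}{|\theta|}=\int_{\p_+S\Omega}\int_{\ell_-(\zeta)}^0G(\Phi_t\zeta)\,dt\,\frac{d\xi(\zeta)}{|\theta|}.
\end{equation}
If $u,Xu\in L^2(S\Omega)$, then $u$ is absolutely continuous on almost every trajectory. This defines its boundary values, and for either sign
\begin{equation}\label{trace}
\|u\|+\|u\|_\p\leq C\big(\|Xu\|+\|u\|_{L^2(\p_\pm S\Omega,d\xi)}\big).
\end{equation}
The same holds if a bounded function is added to $X$. By Friedrichs' lemma, a compactly supported $u$ with $u,Xu\in L^2$ is a limit, in the norm $\|u\|+\|Xu\|$, of smooth functions supported arbitrarily near $\supp u$.

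\subsection{Preliminary results}

\begin{lemma}\label{extension}
Let $u,Xu\in L^2(S\Omega)$, $\|u\|_\p<\infty$ and $\epsilon>0$. Then $u$ has a compactly supported extension $\tilde u$ to $U\times\Sp^{n-1}$, supported within distance $\epsilon$ of $\supp u$, with $\tilde u,X\tilde u\in L^2$. The norms of $\tilde u$ and $X\tilde u$ outside $S\Omega$ are at most $C_\epsilon\|u\|_\p$.
\end{lemma}

\begin{proof}
Let $\varrho$ be the signed distance to $\p\Omega$, positive outside. On the glancing set $\{\varrho=X\varrho=0\}$ we have $X^2\varrho\geq0$, and the differentials of $\varrho$ and $X\varrho$ are independent. Hence $X^2\varrho\geq-C(|\varrho|+|X\varrho|)$ near $\p S\Omega$.

On a trajectory starting from $\p_+S\Omega$, the quotient $y=\varrho/X\varrho$ starts at $0$ and satisfies $\dot y\leq1+Cy+Cy^2$ while $X\varrho>0$. So there is a uniform $t_0>0$ with $X\varrho\geq\varrho>0$ for $0<t<t_0$. In particular, the trajectory does not return during that time. The same holds backwards from $\p_-S\Omega$.

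Take $\chi\in C_c^\infty(-t_0,t_0)$ with small support and $\chi(0)=1$. Put $u_\pm(\Phi_{\pm t}\zeta)=\chi(t)u(\zeta)$ for $\zeta\in\p_\pm S\Omega$ and $0<t<t_0$, and $u_\pm=0$ elsewhere. These parametrizations are injective, and in them the volume is comparable to $dt\,d\xi$. The function $\tilde u=1_\Omega u+u_++u_-$ is absolutely continuous on almost every trajectory, since those meeting the glancing set fill a null set. The bounds follow.
\end{proof}

The second lemma is a version of velocity averaging \cite{GLPS}; see \cite{GG,BJ} for variable coefficients and forces. It is proved in Appendix \ref{app:average}.

\begin{lemma}\label{average}
Let $n\geq2$ and let $Q\subset U$ be compact. If $z,Xz\in L^2$ and $z$ is supported above $Q$, then
$$\Big\|\int_{\Sp^{n-1}}z(\cdot,v)\,dv\Big\|_{H^{1/2}}^2\leq C_Q\|z\|\big(\|z\|+\|Xz\|\big).$$
\end{lemma}

\subsection{Well-posedness and boundedness of the measurement}
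Let $T_1=X+\sigma$ and $T=T_1-K$. Their inverses are taken with zero incoming data. For a well-posed pair, $T^{-1}$ is bounded on $L^2(S\Omega)$ by the closed graph theorem.

We use the analytic Fredholm theorem \cite[Theorem VI.14]{RS} in the following form. If $R(z)$ is an analytic family of compact operators on a connected open subset of $\mathbb C$, and $1+R(z)$ is invertible at one point, then it is invertible outside a discrete subset, with analytic inverse there.

\begin{proposition}\label{forward}
Let $n\geq2$.
\begin{enumerate}
\item Let $\sigma$ be bounded and let $k$ be continuous up to the boundary. Then $(\sigma,k)$ is well-posed if the homogeneous problem has only the zero solution. The pair $(\sigma,zk)$ is well-posed for $z$ outside a closed discrete subset of $\mathbb C\setminus\{0\}$.
\item For a well-posed pair satisfying \eqref{bound}, $\|T^{-1}f\|+\|\A f\|\leq C\|f\|_{H^{-1/2}}$ for all $f\in L^2(\Omega)$.
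\end{enumerate}
\end{proposition}

\begin{proof}
(1) For smooth $\kappa$, \eqref{trace} and the two lemmas show that $G\mapsto\int\kappa\,T_1^{-1}G\,d\theta$ is bounded from $L^2(S\Omega)$ to $H^{1/2}(\Omega)$. Thus $KT_1^{-1}$ is compact when $k$ is a finite sum of smooth products $\kappa_1\kappa_2$. By uniform approximation it is compact for all continuous $k$. Well-posedness is equivalent to invertibility of $1-KT_1^{-1}$. Both claims now follow from Fredholm theory.

(2) Solve $Xu_0=f$ with zero incoming data. Then solve $(-X-\dv X)z=u_0$ with $z=u_0$ on $\p_+S\Omega$, and extend $z$ by Lemma \ref{extension}. Green's formula, Lemma \ref{average} and \eqref{trace} give
$$\|u_0\|^2+\|u_0\|_\p^2\leq C\Big|\Big(f,\int\tilde z\,dv\Big)\Big|\leq C\|f\|_{H^{-1/2}}\big(\|u_0\|+\|u_0\|_\p\big).$$
Since $T^{-1}f=u_0+T^{-1}(K-\sigma)u_0$, another application of \eqref{trace} finishes the proof.
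\end{proof}

\section{Inverse source problem}\label{sec:inverse}

Except in Section \ref{sec:normal}, we assume in this section that $n\geq3$.

\subsection{Analysis of a localized ray transform}\label{sec:J}
Let $\psi$ be admissible at $x_0$. After subtracting a constant, choose coordinates $x=(x',x_n)$ with $x_0=0$ and $\psi=x_n$. Then $X\psi=pv_n$, and $\alpha:=X^2\psi$ is positive on $\Sigma=\{v_n=0\}$ near $x=0$. For $0<h\leq1$ set
$$X_h=e^{\psi/h^2}Xe^{-\psi/h^2},\qquad D_h=\operatorname{diag}(h,\dots,h,h^2),\qquad\|f\|_{s,h}=\|\langle D_h\xi\rangle^s\hat f\|,$$
where $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. Let $B_r$ be the ball of radius $r$ about $0$.

Choose $t_0>0$ and a ball $B$ about $0$ so small that, for $\zeta\in\Sigma$ above $B$ and $|t|<t_0$,
$$\alpha(\Phi_t\zeta)\geq c>0,\qquad|\gamma_\zeta(t)-\gamma_\zeta(0)|\geq c|t|.$$
We also require the polar coordinates \eqref{polar} to be valid for times up to $2t_0$ at all points reached. Since $X\psi$ increases strictly along these arcs, $(\zeta,t)\mapsto\Phi_t\zeta$ is a diffeomorphism onto an open set. Also
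$$d(\zeta,t):=\psi(\gamma_\zeta(t))-\psi(\gamma_\zeta(0))=t^2\beta(\zeta,t),$$
where $\beta\geq c/2$ is smooth and $\beta(\zeta,0)=\alpha(\zeta)/2$.

Fix $0<\delta<ct_0/8$ with $B_{3\delta}\Subset B$. Take real cutoffs $\chi_0\in C_c^\infty(B_{3\delta})$ and $\chi_1\in C_c^\infty(-t_0,t_0)$, equal to $1$ on $B_{2\delta}$ and on $[-t_0/2,t_0/2]$ respectively. Define
$$J_hG(\zeta)=\chi_0(\gamma_\zeta(0))\int\chi_1(t)\,e^{-d(\zeta,t)/h^2}G(\Phi_t\zeta)\,dt,\qquad\zeta\in\Sigma.$$
We then have
\begin{equation}\label{Jbasic}
\|J_hG\|_{L^2(\Sigma)}\leq Ch^{1/2}\|G\|,\qquad J_hX_hw=0\quad\text{for }w\in C_c^\infty(B_\delta\times\Sp^{n-1}).
\end{equation}
The inequality is Cauchy--Schwarz in $t$. The identity holds because the integrand is a total derivative: the arcs starting in $B_{3\delta}$ lie outside $B_\delta$ when $t_0/2\leq|t|<t_0$.

\begin{lemma}\label{elliptic}
For small $h$ and all $f\in C_c^\infty(B_\delta)$, we have $h\|f\|_{-1/2,h}\leq C\|J_hf\|_{L^2(\Sigma)}$.
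\end{lemma}

\begin{proof}
\emph{Step 1: the normal operator.}
Expand $\|J_hf\|^2$ as an integral in $(\zeta,t_1,t_2)$. Put $(x,v)=\Phi_{t_1}\zeta$ and $t=t_2-t_1$, so that $d\zeta\,dt_1=j(x,v)\,dx\,dv$ with $j>0$ smooth. For every Schwartz function $f$ we obtain $\|J_hf\|^2=h^2(N_hf,f)$, where
\begin{equation}\label{N}
N_hf(x)=h^{-2}\iint\chi_0(\gamma_\zeta(0))^2\chi_1(t_1)\chi_1(t_1+t)\,j\,e^{-\Psi/h^2}f(\gamma_{x,v}(t))\,dt\,dv
\end{equation}
and $\Psi=d(\zeta,t_1)+d(\zeta,t_1+t)$.

Write $\gamma_{x,v}(t)=x+\rho\vartheta$ as in \eqref{polar}. Then $t$ is a smooth positive multiple of $\rho$, and $v_n-\vartheta_n$ is a smooth multiple of $\rho$. Also $t_1$ is a smooth positive multiple of $v_n$, because $pv_n=\int_0^{t_1}\alpha(\Phi_s\zeta)\,ds$. Hence
$$N_hf(x)=h^{-2}\int_{\Sp^{n-1}}\int_\R A(x,\rho,\vartheta)e^{-\Psi/h^2}f(x+\rho\vartheta)\,d\rho\,d\vartheta,$$
with $A\in C_c^\infty$ independent of $h$. Near $\supp A$ there are smooth functions $\Psi_i(x,\rho,\vartheta)$ such that
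$$\Psi=\Psi_1\rho^2+\Psi_2\rho\vartheta_n+\Psi_3\vartheta_n^2\geq c(\rho^2+\vartheta_n^2).$$

\emph{Step 2: symbol estimates.}
Substitute $\rho\vartheta=rD_h\omega$ with $(r,\omega)\in\R\times\Sp^{n-1}$. With $q=(|\omega'|^2+h^2\omega_n^2)^{1/2}\in[h,1]$, this means
$$\rho=hqr,\qquad\vartheta=(\omega',h\omega_n)/q,\qquad d\rho\,d\vartheta=h^2q^{1-n}\,dr\,d\omega.$$
Therefore
$$N_hf(x)=\iint b_h(x,r,\omega)f(x+rD_h\omega)\,dr\,d\omega,\qquad b_h=q^{1-n}Ae^{-\Psi/h^2}.$$
Since $\omega_n^2\geq1-q^2$, on the support of $A$ we have
$$\Psi/h^2=\Psi_1q^2r^2+\Psi_2r\omega_n+\Psi_3\omega_n^2q^{-2}\geq c(q^2r^2+q^{-2}-1)\geq c\big(|r|+\tfrac12q^{-2}-1\big).$$
Each derivative in $(x,r,\omega,h)$ of $q^{\pm1}$, $\rho$, $\vartheta$, and hence of this expression for $\Psi/h^2$, is bounded by a power of $1+|r|+q^{-1}$, uniformly in $h$. So every derivative of $b_h$, including those in $h$, decays rapidly in $r$, uniformly in the other variables.

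Let $\Op_h(a)$ be the operator with left symbol $a(x,D_h\xi)$. By Lemma \ref{symbol},
$$N_h=\Op_h(a_h),\qquad a_h(x,\eta)=\iint e^{ir\omega\cdot\eta}b_h\,dr\,d\omega,$$
and both $a_h$ and $\p_ha_h$ are bounded in $S^{-1}$. Thus $a_h=a_0+O(h)$ in $S^{-1}$ for some $a_0\in S^{-1}$.

\emph{Step 3: ellipticity.}
Fix $x\in B_{2\delta}$ and $\eta$. The value $a_h(x,\eta)$ is given by \eqref{N}, with $f(\gamma_{x,v}(t))$ replaced by $\exp(i\eta\cdot D_h^{-1}(\gamma_{x,v}(t)-x))$. Substitute $t=hs$ and $v=((1-h^2\mu^2)^{1/2}\nu,h\mu)$ with $\nu\in\Sp^{n-2}$. Evaluate $p,\alpha,j$ at $(x,(\nu,0))$, and put $s_1=p\mu/\alpha$, $s_2=s_1+s$. As $h\to0$ we have $t_1/h\to s_1$, and
$$\Psi/h^2\to\tfrac\alpha2(s_1^2+s_2^2),\qquad D_h^{-1}(\gamma_{x,v}(t)-x)\to\big(p(s_2-s_1)\nu,\ \tfrac\alpha2(s_2^2-s_1^2)\big).$$
The integrand is dominated by $Ce^{-c(s^2+\mu^2)}$, so
\begin{align*}
a_0(x,\eta)&=\int_{\Sp^{n-2}}\frac{j\alpha}{p}\Big|\int_\R e^{-(1-i\eta_n)\alpha s^2/2+ips\,\nu\cdot\eta'}ds\Big|^2d\nu\\
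&=\frac{2\pi}{\langle\eta_n\rangle}\int_{\Sp^{n-2}}\frac jp\exp\Big(-\frac{p^2(\nu\cdot\eta')^2}{\alpha\langle\eta_n\rangle^2}\Big)d\nu .
\end{align*}
Because $n\geq3$, the set $\{\nu\in\Sp^{n-2}:|\nu\cdot\eta'|\leq\langle\eta_n\rangle\}$ has measure at least $c\langle\eta_n\rangle/\langle\eta\rangle$. Hence $a_0\geq c\langle\eta\rangle^{-1}$ for all $x\in B_{2\delta}$ and all $\eta$.

\emph{Step 4: inversion.}
The dilation $x=D_hy$ turns $\|\cdot\|_{s,h}$ into the usual Sobolev norm, up to a factor independent of $s$. It turns $\Op_h(a)$ into the usual quantization of $a(D_hy,\eta)$, whose $y$-derivatives are $O(h)$. We may therefore apply the standard composition and continuity theorems \cite[Theorems 18.1.8 and 18.1.13]{Ho}, uniformly in $h$.

Take $\chi\in C_c^\infty(B_{2\delta})$ equal to $1$ on $B_\delta$. Then $\chi/a_0\in S^1$ and $\Op_h(\chi/a_0)N_h=\chi+hR_h$, with $R_h$ uniformly bounded for $\|\cdot\|_{-1/2,h}$. For small $h$ this gives
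$$\|f\|_{-1/2,h}\leq C\|N_hf\|_{1/2,h}.$$
Let $\Lambda=\Op_h(\langle\eta\rangle^{1/2})$. The operator $\Lambda N_h\Lambda$ is nonnegative and uniformly bounded on $L^2$, so $\|\Lambda N_h\Lambda g\|^2\leq C(\Lambda N_h\Lambda g,g)$. Taking $g=\Lambda^{-1}f$ yields
$$\|N_hf\|_{1/2,h}^2\leq C(N_hf,f)=Ch^{-2}\|J_hf\|^2,$$
which proves the lemma.
\end{proof}

\subsection{The Carleman estimate}

\begin{theorem}\label{carleman}
Let $n\geq3$, and let $\psi$ be admissible on a compact set $Q\subset U$. There are $C,\lambda_0$ such that
\begin{equation}\label{carl}
\lambda^{1/4}\|e^{\lambda\psi}u\|+\lambda^{-1/4}\|e^{\lambda\psi}f\|_{H^{-1/2}}\leq C\|e^{\lambda\psi}(Xu-f)\|
\end{equation}
whenever $\lambda\geq\lambda_0$, the functions $u(x,v)$ and $f(x)$ vanish for $x\notin Q$, and $u,Xu,f\in L^2$.
\end{theorem}

\begin{proof}
For a partition of unity $\{\phi_i(x)\}$ we have $X(\phi_iu)-\phi_if=\phi_i(Xu-f)+(X\phi_i)u$, and the last term is absorbed for large $\lambda$. Together with Friedrichs' lemma, this reduces the proof to smooth $u,f$ supported above $B_\delta$, in the coordinates of Section \ref{sec:J}.

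Put $h=\lambda^{-1/2}$, $w=e^{\lambda\psi}u$, $f_1=e^{\lambda\psi}f$ and $g=X_hw-f_1$. By \eqref{Jbasic}, $J_hf_1=-J_hg$. Lemma \ref{elliptic} therefore gives
\begin{equation}\label{fbound}
\|f_1\|_{H^{-1/2}}\leq\|f_1\|_{-1/2,h}\leq Ch^{-1/2}\|g\|.
\end{equation}
This bounds the second term of \eqref{carl}.

To bound $w$, we solve an adjoint equation. Let $P=X+\frac12\dv X$, which is skew-symmetric, and let $b=X\psi$. For compactly supported $y$ with $y,Xy\in L^2$,
\begin{equation}\label{commutator}
\|(P\mp\lambda b)y\|^2=\|Py\|^2+\lambda^2\|by\|^2\pm\lambda((Xb)y,y).
\end{equation}
Since $Xb>0$ where $b=0$, we have $\lambda b^2+Xb\geq c$ above $B_{2\delta}$ for large $\lambda$. Thus $\|y\|\leq Ch\|(P-\lambda b)y\|$ for $y$ supported there. By the Hahn--Banach theorem there is $z_0$ with
$$(P+\lambda b)z_0=w\quad\text{above }B_{2\delta},\qquad\|z_0\|\leq Ch\|w\|.$$
Let $z=\chi z_0$, with $\chi$ as in Step 4. Then $(P+\lambda b)z=w+(X\chi)z_0$. Using \eqref{commutator} with the lower signs, we find
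$$\|z\|\leq Ch\|w\|,\qquad\|Xz\|\leq C\|w\|.$$
Let $\mathsf z=\int z\,dv$. Since $\langle D_h\xi\rangle\leq1+h|\xi|$, Lemma \ref{average} gives
\begin{equation}\label{zbound}
\|\mathsf z\|_{1/2,h}^2\leq\|\mathsf z\|^2+h\|\mathsf z\|_{H^{1/2}}^2\leq Ch^2\|w\|^2.
\end{equation}
Now $X\chi=0$ on $\supp w$, and $(P-\lambda b)w=f_1+g+\frac12(\dv X)w$. Since $f_1$ depends only on $x$,
$$\|w\|^2=-((P-\lambda b)w,z)\leq\|f_1\|_{-1/2,h}\|\mathsf z\|_{1/2,h}+Ch\|g\|\|w\|+Ch\|w\|^2.$$
By \eqref{fbound} and \eqref{zbound}, $\|w\|\leq Ch^{1/2}\|g\|$ for small $h$. This bounds the first term of \eqref{carl}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We first show that $\|u\|\leq C\|u\|_\p$. If this fails, there are solutions $u_j$, with sources $f_j$ and coefficients satisfying \eqref{bound} for the same $M$, such that $\|u_j\|=1$ and $\|u_j\|_\p\to0$. Extend them by Lemma \ref{extension}. Along a subsequence, the measures $m_j=(\int|\tilde u_j|^2d\theta)\,dx$ converge weakly to a probability measure $m$ on $\overline\Omega$.

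Apply (C) to $Z=\supp m$ to obtain $x_0$ and $\psi$. Replace $\psi$ by $\psi-\psi(x_0)-|x-x_0|^4$. On a small closed ball $Q$ about $x_0$, the new $\psi$ is admissible, and $\psi\leq-|x-x_0|^4$ on $Z\cap Q$. Take a real cutoff $\chi$ supported in $Q$ and equal to $1$ near $x_0$. Then $\psi\leq-c<0$ on $Z\cap\supp\nabla\chi$.

Theorem \ref{carleman} applied to $(\chi\tilde u_j,\chi f_j)$, together with \eqref{bound}, gives
$$\lambda^{1/2}\int e^{2\lambda\psi}\chi^2\,dm_j\leq C\int e^{2\lambda\psi}\big(M^2\chi^2+|\nabla\chi|^2\big)\,dm_j+C_\lambda\|u_j\|_\p^2.$$
Let $j\to\infty$ with $\lambda$ fixed. For all large $\lambda$ the term with $M^2$ is absorbed, and we obtain
$$\int e^{2\lambda\psi}\chi^2\,dm\leq Ce^{-2c\lambda}.$$
Letting $\lambda\to\infty$ shows that $m$ vanishes on $\{\psi>-c/2,\ \chi=1\}$. This is a neighborhood of $x_0\in\supp m$, a contradiction.

Next, every point has an admissible function. Applying \eqref{carl} on the members of a finite cover of $\overline\Omega$, with fixed $\lambda$ and a partition of unity, we get
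$$\|f\|_{H^{-1/2}}\leq C\big(\|X\tilde u-f\|+\|\tilde u\|\big)\leq C\big((M+1)\|u\|+\|u\|_\p\big).$$
This proves \eqref{mainest}. The upper bound in \eqref{twosided} is Proposition \ref{forward}(2). \qed

\begin{remark}
Theorem \ref{main} also determines an absorption from a single measurement. Let $u_1,u_2\in L^2(S\Omega)$ solve \eqref{transport} with $f=0$, the same bounded $k$, and bounded absorptions $\sigma_1(x),\sigma_2(x)$. Suppose that $u_2$ lies between two positive constants. Then $w=(u_1-u_2)/u_2$ satisfies
$$Xw+\big(\sigma_1+Xu_2/u_2\big)w=u_2^{-1}K(u_2w)+\sigma_2-\sigma_1.$$
All coefficients here are bounded, so $\|\sigma_1-\sigma_2\|_{H^{-1/2}}\leq C\|u_1-u_2\|_\p$.
\end{remark}

\subsection{Proof of Theorem \ref{local}}
Choose $c>0$ with $\psi\geq4c$ on $\supp\chi$. Let $\phi$ be a smooth function of $\psi$, equal to $0$ for $\psi\leq c$ and to $1$ for $\psi\geq2c$. In $S\Omega$,
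$$X(\phi u)-\phi f=(K-\sigma)(\phi u)+(X\phi)u.$$
Extend $\phi u$ by Lemma \ref{extension}, keeping its support above a fixed compact set on which $\psi$ is admissible. Apply \eqref{carl} and absorb the first term on the right. For $\lambda\geq\lambda_1(M)$,
$$\lambda^{1/4}\|e^{\lambda\psi}\phi u\|+\lambda^{-1/4}\|e^{\lambda\psi}\phi f\|_{H^{-1/2}}\leq Ce^{2c\lambda}\|u\|+Ce^{C_1\lambda}\varepsilon.$$
Multiplication by $\chi e^{-\lambda\psi}$ has norm $O(\lambda e^{-4c\lambda})$ on $L^2$ and on $H^{-1/2}$. Hence
$$\|\chi u\|+\|\chi f\|_{H^{-1/2}}\leq Ce^{-c\lambda}\|u\|+Ce^{C_1\lambda}\varepsilon.$$
If $\varepsilon=0$, let $\lambda\to\infty$. Otherwise take $\lambda=\lambda_1+(c+C_1)^{-1}\log(1+\|u\|/\varepsilon)$. The claim follows with $\mu=c/(c+C_1)$. \qed

\subsection{Proof of Theorem \ref{normal}}\label{sec:normal}
As in \cite{SU,LZ}, we compare $\A_1^*\A_1$ with the normal operator of the ray transform. All operators now refer to $\Omega_1$. Let $\Pi f(x,\theta)=f(x)$, let $B_+$ be the outgoing trace, and let $I=I_{\sigma,F}=B_+T_1^{-1}\Pi$. The identities $T^{-1}-T_1^{-1}=T_1^{-1}KT^{-1}=T^{-1}KT_1^{-1}$ give
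\begin{equation}\label{decomposition}
\A_1^*\A_1=I^*I+(I^*B_+T_1^{-1}K)\,T^{-1}\Pi+(KT_1^{-1}\Pi)^*\,(B_+T^{-1})^*\A_1.
\end{equation}

We claim that $I^*I$, $I^*B_+T_1^{-1}K$ and $(KT_1^{-1}\Pi)^*$ are bounded from $L^2$ to $H^1(\Omega')$, and depend continuously on $(\sigma,k)\in C^2\times C^2$. By \eqref{santalo}, each has the form
$$G\mapsto\int_{\Sp^{n-1}}\Big(\iint b(x,v,t,v')\,G(\gamma_{x,v}(t),v')\,dt\,dv\Big)dv',$$
with $G$ independent of $v'$ in the first case. The variable $t$ runs over $(\ell_-,\ell_+)$ for the first two operators, and over $(0,\ell_+)$ for the third. The amplitude $b$ is a product of smooth Jacobians, exponentials of integrals of $\sigma$ along the trajectory, and at most one factor $k$. For $x$ near $\overline{\Omega'}$ it is $C^2$ in $(x,v,t)$, uniformly in $v'$, and it depends continuously on $(\sigma,k)$.

Extend $\sigma,k$ by a bounded extension operator, and extend $G$ by zero. Trajectories do not return for a uniform time after they exit. So the limits $\ell_\pm$ can be replaced by a smooth cutoff to a slightly longer interval, still free of conjugate points. Lemma \ref{weak}, applied for each fixed $v'$, proves the claim. Treating $v'$ as a parameter is what makes a product structure unnecessary.

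By Proposition \ref{forward}(2), $T^{-1}\Pi$ and $\A_1$ are compact on $L^2(\Omega)$. Thus $\A_1^*\A_1-I^*I:L^2(\Omega)\to H^1(\Omega')$ is compact.

For smooth $\sigma$, $I^*I$ is an elliptic pseudodifferential operator of order $-1$ in $\Omega_1$ \cite[Proposition 2]{FSU}. Its principal symbol is $|\xi|^{-1}$ times the integral, over $\theta\perp\xi$, of the squared modulus of the attenuation factor against a fixed positive density. G\aa rding's inequality gives
$$c\|f\|\leq\|I^*If\|_{H^1(\Omega')}+C_\sigma\|f\|_{H^{-1/2}},\qquad f\in L^2(\Omega),$$
where $c>0$ depends on $\sigma$ only through a bound for $\|\sigma\|_\infty$. By the continuity just proved, approximation extends this to $\sigma\in C^2$, with $c/2$ in place of $c$.

It follows that $I^*I$ and $\A_1^*\A_1$, as maps $L^2(\Omega)\to H^1(\Omega')$, have closed range. Since $\|\A_1f\|^2=(\A_1^*\A_1f,f)$, the estimate \eqref{normalest} holds exactly when $\A_1$ is injective on $L^2(\Omega)$. Theorem \ref{main} now gives (1). Well-posedness and \eqref{normalest} both persist under small perturbations in operator norm. By \eqref{decomposition}, this gives openness and local uniformity.

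For (2), let $\A_1(z)$ correspond to $(\sigma,zk)$. By Proposition \ref{forward}(1) and the computation in \eqref{decomposition}, the family $N(z)=\A_1(\bar z)^*\A_1(z):L^2(\Omega)\to H^1(\Omega')$ is analytic outside a closed discrete set, and $N(z)-I^*I$ is compact. The injective operator $N(0)=I^*I$ has closed range, so it has a bounded left inverse $Q$. By the analytic Fredholm theorem, $QN(z)$ is invertible outside a countable set. Hence $(\sigma,zk)\in\mathcal V$ for $z=0$ and for real $z$ arbitrarily close to $1$. \qed

\section{Non-uniqueness}\label{sec:counter}

In both examples we construct $u$ first and then read off the kernel from the equation.

\subsection{Proof of Theorem \ref{counter}(1)}
Rapid angular oscillations on annuli that accumulate at a circle go back to Boman \cite{Bo}. Gluing approximate solutions and dividing the error by the solution is the method of Cohen and Pli\'s; see \cite[Section 13.6]{Ho}.

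\emph{Step 1: approximate solutions.}
Let $\sigma$ be a large integer. On the unit disc put
$$\delta=1-|x|^2,\qquad\Theta=1/\delta,\qquad q=|\nabla\Theta|=2|x|/\delta^2.$$
Let $\beta$ be the polar angle of $x$, and let $\alpha$ be the angle from $x$ to $v$. Take a smooth nonincreasing $g$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Define a partition of unity and phases by
\begin{align*}
\chi_0&=g(4q),&\chi_1&=g(q/2)-g(4q),&\chi_j&=g(2^{-j}q)-g(2^{1-j}q),\\
S_0&=0,&S_1&=\Theta,&S_j&=2^j\beta\qquad(j\geq2).
\end{align*}
Each $e^{i\sigma S_j}$ is smooth and single-valued near $\supp\chi_j$. Conjugating $X+\sigma$ by $e^{-\sigma\Theta+i\sigma S_j}$ gives $X+\sigma d_j$, where $d_j=A+iB_j$ and
$$A=1-q\cos\alpha,\qquad B_0=0,\qquad B_1=q\cos\alpha,\qquad B_j=2^j|x|^{-1}\sin\alpha\quad(j\geq2).$$
On $\supp\chi_j$, $\delta$ is comparable to $\delta_j:=2^{-j/2}$, and $|d_j|$ is comparable to $2^j$. For $j=0$ this follows from $q\leq1/2$, and for $j=1$ from $A+B_1=1$. For $j\geq2$ we have $q\geq2$, so either $|A|\geq q/4$ or $|\cos\alpha|\leq3/4$.

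Set $U_{j,0}=2^j\chi_j/d_j$ and $U_{j,l+1}=-XU_{j,l}/d_j$. Let $|\cdot|_{j,m}$ be the $C^m$ norm formed with the derivatives $\delta_j\p_x$ and $\p_v$. Each step of the recursion costs $\delta_j^{-1}$ and gains $\delta_j^2$. Hence $|U_{j,l}|_{j,m}\leq C_{l,m}\delta_j^l$, with constants independent of $j$ and $\sigma$.

Put $\varepsilon=\delta_j/\sigma$. Choose integers $N=N(\varepsilon)$ tending to infinity as $\varepsilon\to0$, so slowly that $\sum_{l\leq N}C_{l,N+1}\leq\varepsilon^{-1/2}$. The function $U_j=\sum_{l\leq N}\sigma^{-l}U_{j,l}$ satisfies
$$(X+\sigma d_j)U_j=\sigma2^j\chi_j+R_j,\qquad R_j=\sigma^{-N}XU_{j,N},$$
and for $m\leq N$,
\begin{equation}\label{wkb}
|U_j-U_{j,0}|_{j,m}\leq\varepsilon^{1/2},\qquad|R_j|_{j,m}\leq C_m\delta_j^{-1}\varepsilon^{N-1/2}.
\end{equation}
Define
$$w=\operatorname{Re}\sum_je^{i\sigma S_j}U_j,\qquad R=\operatorname{Re}\sum_je^{i\sigma S_j}R_j,$$
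$$u=e^{-\sigma\Theta}w,\qquad f=\sigma e^{-\sigma\Theta}\sum_j2^j\chi_j\cos(\sigma S_j).$$
Then $(X+\sigma)u=f+e^{-\sigma\Theta}R$ and $f(0)\neq0$. As $\delta/\sigma\to0$, each derivative of $w$ grows at most like a power of $\sigma/\delta$, and each derivative of $R$ decays faster than every power of $\delta/\sigma$. In particular $u$ and $f$ extend smoothly by zero outside the disc.

\emph{Step 2: a lower bound.}
We claim that for large $\sigma$,
\begin{equation}\label{lower}
\int w(x,v)^2\,dv\geq c>0\qquad\text{for all }|x|<1,
\end{equation}
with $c$ independent of $\sigma$. By \eqref{wkb}, up to an error $O(\sigma^{-1/2})$, $w$ equals
$$\sum_j\chi_j\Big(\cos(\sigma S_j)\frac{2^jA}{|d_j|^2}+\sin(\sigma S_j)\frac{2^jB_j}{|d_j|^2}\Big).$$
At each $x$ at most two consecutive indices occur, and the term with $B_0$ is absent. The squares of the coefficients sum to $\sum\chi_j^2\geq1/2$. It thus suffices to show that the functions of $\alpha$ that occur are uniformly linearly independent.

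For $q\leq1/4$, only $1/A$ occurs.

For $1/4\leq q\leq2$, the two functions with $j=1$ are independent, since $A$ and $B_1$ are. When $q\leq1/2$ we must add $1/A$. As a rational function of $\cos\alpha$, it is the only one of the three with a pole at $1/q$.

For $2\leq q\leq4$, the indices are $1$ and $2$. Only $B_2/|d_2|^2$ is odd in $\alpha$. Of the three even functions, only $B_1/|d_1|^2$ is nonzero where $A=0$. The remaining two are not proportional, because $|d_1|>|d_2|$ at $\alpha=0$ and $|d_1|<|d_2|$ at $\alpha=\pi/2$.

For $2^j\leq q\leq2^{j+1}$ with $j\geq2$, the indices are $j$ and $j+1$. We have
$$2^{-j}d_j=a-b\cos\alpha+i\mu\sin\alpha,\qquad2^{-j}d_{j+1}=a-b\cos\alpha+2i\mu\sin\alpha,$$
with $(a,b,\mu)\in[0,\frac14]\times[1,2]\times[1,2]$. For all parameters in this compact set, parity separates the $A$ terms from the $B$ terms. Each pair is independent, because $|d_j/d_{j+1}|$ equals $1$ at $\alpha=0$ and is smaller at $\alpha=\pi/2$.

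In each range the independence is uniform by compactness. This proves \eqref{lower}.

\emph{Step 3: the kernel.}
For $|x|<1$ put
$$k(x,v,v')=\frac{R(x,v)\,w(x,v')}{\int w(x,v'')^2\,dv''},$$
and put $k=0$ for $|x|\geq1$. Then $Ku=e^{-\sigma\Theta}R$, so $u$ solves \eqref{transport}. By Step 1 and \eqref{lower}, $k$ is smooth and tends to $0$ in $C^\infty$ as $\sigma\to\infty$. The factors $\kappa_1=\delta^{-L}R$ and $\kappa_2=\delta^Lw/\int w^2$ are $C^m$ for large $L$. Since $\|T_1^{-1}\|\leq1/\sigma$, the pair is well-posed by a Neumann series. As $u$ vanishes on $\p S\Omega$, we have $\A f=0$.

To get a positive kernel, add a small constant $c_0>\sup|k|$ to $k$, and replace $f$ by $f-c_0\int u\,dv$. The same $u$ solves the new problem, which is still well-posed. The new source is nonzero because $u\neq0$. \qed

\subsection{Proof of Theorem \ref{counter}(2)}
Let $x_0\in\p D$, and let $\zeta_0$ be a point above it with $X\varrho=0$ and $X^2\varrho>0$. Near $\zeta_0$, the set $\Sigma=\{X\varrho=0\}$ is a hypersurface transversal to $X$, and its projection to the base is a submersion. For $\zeta\in\Sigma$ near $\zeta_0$ and small $t$, we have $\varrho(\Phi_t\zeta)\geq\varrho(\zeta)+ct^2$.

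Take nonnegative cutoffs $\chi_0(\zeta)$ and $\chi_1(t)$ with small supports, equal to $1$ near $\zeta_0$ and near $0$. Define
$$u_{x_0}(\Phi_t\zeta)=\chi_0(\zeta)\chi_1(t)e^{-1/\varrho(\zeta)}\quad\text{if }\varrho(\zeta)>0,$$
and $u_{x_0}=0$ elsewhere. This function is smooth and supported above $\overline D$, while $Xu_{x_0}$ is supported above a compact subset of $D$. Also $u_{x_0}(x,\cdot)\not\equiv0$ for all $x\in D$ near $x_0$.

Add finitely many such functions and a nonnegative element of $C_c^\infty(D)$. We obtain a smooth $u\geq0$ with the same two support properties, such that $m(x):=\|u(x,\cdot)\|_{L^2(S_x)}>0$ throughout $D$. Let $e=u/m$. Take a nonzero $\chi\in C_c^\infty(D;[0,1])$ equal to $1$ on the projection of $\supp Xu$. For a large constant $L$, put
$$\sigma=L^2\chi,\qquad f=L\chi m,\qquad k(x,\theta,\theta')=\Big(\frac{Xu}m+L^2\chi e-L\chi\Big)(x,\theta)\,e(x,\theta').$$
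The first factor of $k$ is supported above a compact subset of $D$, so the second can be cut off to be smooth as well. We have $Ku=Xu+\sigma u-f$, and $u$ vanishes near $\p S\Omega$.

It remains to check well-posedness. On $\supp\chi$ we have $\int e\,d\theta\geq c>0$. Write $w\in L^2(S_x)$ as $ae+w^\perp$ with $w^\perp\perp e$. For large $L$,
$$\operatorname{Re}((\sigma-K)w,w)\geq\chi\big(L^2\|w^\perp\|^2+cL|a|^2-CL|a|\|w^\perp\|-C\|w\|^2\big)\geq\chi\|w\|^2.$$
Now let $Tw=0$ with zero incoming data. By \eqref{santalo}, $\operatorname{Re}\int(Xw)\bar w\,|\theta|^{-1}dx\,d\theta\geq0$. Hence $\chi w=0$. It follows that $Xw=0$, and so $w=0$. Proposition \ref{forward}(1) completes the proof. \qed

\appendix

\section{Velocity averaging}\label{app:average}

\begin{proof}[Proof of Lemma \ref{average}]
We may assume that $z\neq0$ is smooth and supported near one point $(x_0,v_0)$. Put $\mathsf z=\int z\,dv$. Fix a unit vector $e$ with $e\cdot v_0>0$, and write $x_1=e\cdot x$. On a small flow box containing $\supp z$, use coordinates $(x_1,\zeta)$, where $\zeta\in\R^{2n-2}$ labels the trajectories. In these coordinates $X$ is a positive multiple of $\p_{x_1}$.

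Let $\chi$ be a cutoff in the box, equal to $1$ on $\supp z$, and set
$$Rg(x)=\int\chi(x,v)\,g(\zeta(x,v))\,dv.$$
Then $RR^*f(x)=\iint b(x,v,t)f(\gamma_{x,v}(t))\,dt\,dv$, with $b\in C_c^\infty$ supported where $|t|$ is small. By \eqref{polar} and Lemma \ref{symbol}, $RR^*$ has a symbol in $S^{-1}$. Hence $R:L^2\to H^{1/2}$ is bounded.

For $L\geq1$ put $G=\p_{x_1}z+Lz$ in the coordinates $(x_1,\zeta)$. Integrating this equation gives
$$\mathsf z(x)=\int_{s<x_1}e^{-L(x_1-s)}\,[RG(s,\cdot)](x)\,ds.$$
Let $\Lambda_e$ be the Fourier multiplier $\langle\xi-(\xi\cdot e)e\rangle^{1/2}$, which commutes with functions of $x_1$. By Cauchy--Schwarz in $s$,
$$\|\Lambda_e\mathsf z\|^2\leq\frac1{2L}\int\|RG(s,\cdot)\|^2_{H^{1/2}}\,ds\leq C\big(L^{-1}\|Xz\|^2+L\|z\|^2\big).$$
The left sides for two nonparallel choices of $e$ together control $\|\mathsf z\|^2_{H^{1/2}}$. Finally, take $L=1+\|Xz\|/\|z\|$.
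\end{proof}

\section{Weakly singular operators}

We use the polar coordinates of \cite{FSU}. Write $\gamma_{x,v}(t)-x=t\,m(x,v,t)$, where $m$ is smooth and $m(x,v,0)=pv$. Set
\begin{equation}\label{polar}
\rho=t|m|,\qquad\vartheta=m/|m|,\qquad\text{so that}\quad\gamma_{x,v}(t)=x+\rho\vartheta.
\end{equation}
At $t=0$ we have $\vartheta=v$ and $\p_t\rho=p>0$. Thus $(t,v)\mapsto(\rho,\vartheta)$ is a diffeomorphism onto its image for small $|t|$. It depends smoothly on $x$, and the range of $t$ is uniform on compact sets.

As usual, $S^m$ is the space of symbols with $|\p_x^\beta\p_\eta^\gamma a|\leq C_{\beta\gamma}\langle\eta\rangle^{m-|\gamma|}$.

\begin{lemma}\label{symbol}
Let $b(x,r,\omega)$ be smooth on $\R^n\times\R\times\Sp^{n-1}$, $n\geq2$. Suppose that all its derivatives decay rapidly in $r$, uniformly in $(x,\omega)$. Then $a(x,\eta)=\iint e^{ir\omega\cdot\eta}b\,dr\,d\omega$ belongs to $S^{-1}$. Each seminorm of $a$ is bounded by finitely many seminorms of $b$.
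\end{lemma}

\begin{proof}
Derivatives in $x$ preserve the hypothesis, and $\p_\eta^\gamma$ inserts the factor $(ir\omega)^\gamma$. The bounds are clear for $|\eta|\leq1$. For $|\eta|\geq1$, put $s=\omega\cdot\eta/|\eta|$ and split the integral by a smooth cutoff in $s$.

The part with $|s|\geq1/4$ decays rapidly in $\eta$, by integration by parts in $r$. On the part with $|s|\leq1/2$, use $s$ as one of the coordinates on the sphere and integrate by parts in $s$. This bounds that part by
$$C\int_\R|r|^{|\gamma|}\langle r|\eta|\rangle^{-|\gamma|-2}\,dr\leq C|\eta|^{-1-|\gamma|},$$
as required.
\end{proof}

\begin{lemma}\label{weak}
Let $Z$ be a compact set of triples $(x,v,t)$ on which $(t,v)\mapsto\gamma_{x,v}(t)$ has invertible differential whenever $t\neq0$. If $b\in C^2$ is supported in $Z$, then the operators
$$g\mapsto\int_{\Sp^{n-1}}\int_{\pm t>0}b(x,v,t)\,g(\gamma_{x,v}(t))\,dt\,dv$$
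map $L^2$ to $H^1$ with norm at most $C_Z\|b\|_{C^2}$.
\end{lemma}

\begin{proof}
Away from $t=0$, a finite partition of unity and the substitution $y=\gamma_{x,v}(t)$ produce a compactly supported $C^2$ kernel. Near $t=0$, \eqref{polar} produces a kernel
$$a\Big(x,y,|x-y|,\frac{x-y}{|x-y|}\Big)|x-y|^{1-n},$$
with $a$ compactly supported in $x,y$ and $\|a\|_{C^2}\leq C\|b\|_{C^2}$. By \cite[Proposition 3.4]{SU}, such a kernel defines an operator from $L^2$ to $H^1$ of norm at most $C\|a\|_{C^2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Am} S. Amar, \emph{A simple manifold with no convex foliation in three dimensions and above}, arXiv:2611.39351.

\bibitem{BM} G. Bal and F. Monard, \emph{Inverse source problems in transport via attenuated tensor tomography}, arXiv:1908.06508.

\bibitem{BT} G. Bal and A. Tamasan, \emph{Inverse source problems in transport equations}, SIAM J. Math. Anal. 39 (2007), 57--76.

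\bibitem{BJ} F. Berthelin and S. Junca, \emph{Averaging lemmas with a force term in the transport equation}, J. Math. Pures Appl. 93 (2010), 113--131.

\bibitem{Bo} J. Boman, \emph{An example of non-uniqueness for a generalized Radon transform}, J. Anal. Math. 61 (1993), 395--401.

\bibitem{Ch} F. J. Chung, \emph{Inverse radiative transport on non-convex domains}, arXiv:2611.33391.

\bibitem{FSU} B. Frigyik, P. Stefanov and G. Uhlmann, \emph{The X-ray transform for a generic family of curves and weights}, J. Geom. Anal. 18 (2008), 89--108.

\bibitem{FST} H. Fujiwara, K. Sadiq and A. Tamasan, \emph{A Fourier approach to the inverse source problem in an absorbing and anisotropic scattering medium}, Inverse Problems 36 (2020), 015005.

\bibitem{FST2} H. Fujiwara, K. Sadiq and A. Tamasan, \emph{A source reconstruction method in two dimensional radiative transport using boundary data measured on an arc}, arXiv:2105.04634.

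\bibitem{GG} P. G\'erard and F. Golse, \emph{Averaging regularity results for PDEs under transversality assumptions}, Comm. Pure Appl. Math. 45 (1992), 1--26.

\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame and R. Sentis, \emph{Regularity of the moments of the solution of a transport equation}, J. Funct. Anal. 76 (1988), 110--125.

\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators II, III}, Springer, 1983, 1985.

\bibitem{Hu} M. Hubenthal, \emph{An inverse source problem in radiative transfer with partial data}, Inverse Problems 27 (2011), 125009.

\bibitem{LZ} R.-Y. Lai and H. Zhou, \emph{Inverse source problems in transport equations with external forces}, arXiv:2104.11851.

\bibitem{MY} M. Machida and M. Yamamoto, \emph{Global Lipschitz stability in determining coefficients of the radiative transport equation}, Inverse Problems 30 (2014), 035010.

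\bibitem{PS} G. P. Paternain and M. Salo, \emph{Carleman estimates for geodesic X-ray transforms}, arXiv:1805.02163.

\bibitem{PSUZ} G. P. Paternain, M. Salo, G. Uhlmann and H. Zhou, \emph{The geodesic X-ray transform with matrix weights}, Amer. J. Math. 141 (2019), 1707--1750.

\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics I}, Academic Press, 1980.

\bibitem{Sh} V. A. Sharafutdinov, \emph{The inverse problem of determining the source in the stationary transport equation on a Riemannian manifold}, J. Math. Sci. 96 (1999), 3430--3433.

\bibitem{SU} P. Stefanov and G. Uhlmann, \emph{An inverse source problem in optical molecular imaging}, Anal. PDE 1 (2008), 115--126.

\bibitem{UV} G. Uhlmann and A. Vasy, \emph{The inverse problem for the local geodesic ray transform}, with an appendix by H. Zhou, Invent. Math. 205 (2016), 83--120.

\bibitem{V} A. Vasy, \emph{A semiclassical approach to geometric X-ray transforms in the presence of convexity}, arXiv:2012.14307.

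\end{thebibliography}

\end{document}
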